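\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Exact criteria for the strong Rees property]{Exact criteria for the strong Rees property and Puthenpurakal--Watanabe--Yoshida's conjecture}
\author{Claude}
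\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Noetherian local ring of positive dimension with associated graded ring $G$. We prove that the Ratliff--Rush closures of all powers of $\m$ have the strong Rees property (SRP) if and only if the first local cohomology of $G$ has finite length, and we find the optimal drop in the number of generators. We also characterize SRP for every $\m$-primary ideal, by a matrix version of $\m$-fullness.

As an application, we classify the local rings of dimension at least two in which only powers of $\m$ have SRP. This proves a conjecture of Puthenpurakal, Watanabe and Yoshida for rings which contain a field and have algebraically closed residue field, and shows that neither condition can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m,k)$ be a Noetherian local ring of dimension $d\ge1$, let $G=\bigoplus_{n\ge0}\m^n/\m^{n+1}$, and let $\mu(I)$ be the minimal number of generators of an ideal $I$. An $\m$-primary ideal $I$ is \emph{$\m$-full} if $\m I:x=I$ for some $x\in\m$. J.~Watanabe \cite{JW} showed that such an ideal has the \emph{Rees property}: $\mu(J)\le\mu(I)$ whenever $J\supset I$. The strict form of this inequality was studied in polynomial rings by Migliore, Mir\'o-Roig, Murai, Nagel and Watanabe \cite{MMMNW}, and in local rings by Puthenpurakal, Watanabe and Yoshida \cite{PWY}.

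\par\vspace{2mm}\noindent
{\bf Definition.} An $\m$-primary ideal $I$ has the \emph{strong Rees property} (SRP) if its \emph{gap}
\[
\gamma(I)=\min\{\mu(I)-\mu(J)\mid I\subsetneq J\subset A\}
\]
is positive. Here $J$ runs over ideals, and $J=A$ is allowed.

\par\vspace{2mm}
The main theorem of \cite{PWY} (Theorem 3.2 there) says that $\m^\ell$ has SRP if $\depth A\ge2$, the local cohomology module $H^1_\M(G)$ has finite length, and $\m^\ell$ equals its Ratliff--Rush closure $\widetilde{\m^\ell}$. For the Rees property, the products $\m^nI$ with $n$ large are treated by Dao \cite{Dao} and by Miranda-Neto, Queiroz and Trajano \cite{MQT}. These results leave the following questions open.

\begin{quest}\label{Q}
\begin{enumerate}
\item Which conditions are necessary as well as sufficient for the powers of $\m$ to have SRP, and how large is the gap?
\item Is there a criterion for SRP which applies to every $\m$-primary ideal?
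\item In which rings are the powers of $\m$ the only ideals with SRP?
\end{enumerate}
\end{quest}

Our main result answers (1). It needs no assumption on the depth of $A$ or on the ideals $\m^\ell$.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Main}.} {\it Let $\calP$ be the set of associated primes of $G$ other than $G_+$.
\begin{enumerate}
\item The module $H^1_\M(G)$ has finite length if and only if $\widetilde{\m^\ell}$ has SRP for every $\ell\ge1$, if and only if $\widetilde{\m^\ell}$ has SRP for infinitely many $\ell$.
\item $\gamma(\widetilde{\m^\ell})\ge\min_{P\in\calP}\dim G/P-1$ for every $\ell\ge1$.
\item If $k$ is algebraically closed, then $\gamma(\widetilde{\m^\ell})$ is non-increasing in $\ell$, and it equals $\min_{P\in\calP}\dim_k(G/P)_1-1$ for $\ell\gg0$.
\end{enumerate}}

\par\vspace{2mm}
We prove this more generally for the products $\m^nI$. It follows that all powers of $\m$ have SRP exactly when every associated prime of $G$ has dimension at least two (Corollary \ref{Powers}).

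A single power $\m^\ell$ can have SRP without being Ratliff--Rush closed (Example \ref{Wedge}). Moreover, by \cite{MMMNW}, neither the Rees property nor SRP implies $\m$-fullness. The answer to (2) is obtained by replacing the element $x$ in the definition of $\m$-fullness with a matrix.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Matrix}.} {\it An $\m$-primary ideal $I$ has SRP if and only if, for some $n\ge1$, an $n\times(n+1)$ matrix with entries in $\m$ induces an injection $(A/I)^{n+1}\to(A/\m I)^n$. It has the Rees property if and only if some square matrix with entries in $\m$ induces an injection $(A/I)^n\to(A/\m I)^n$.}

\par\vspace{2mm}
Concerning (3), Conjecture 6.2 of \cite{PWY} predicts that such a ring with $d\ge2$ has dimension two, and is either regular or has completion $k[[X^r,X^{r-1}Y,\dots,Y^r]]$. In Section 5 we use Theorem \ref{Main} to classify these rings for arbitrary $k$ and in any characteristic (Theorem \ref{Class}). The classification contains the following case.

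\par\vspace{2mm}\noindent
{\bf Corollary \ref{Conj}.} {\it Suppose that $d\ge2$, that $k$ is algebraically closed, and that $A$ contains a field. Then every ideal with SRP is a power of $\m$ if and only if $\widehat A\cong k[[X^r,X^{r-1}Y,\dots,Y^r]]$ for some $r\ge1$.}

\par\vspace{2mm}
Without either of the last two hypotheses the conjecture is false, even for normal hypersurfaces; see Example \ref{Counter}.

\section{Preliminaries}

We keep the notation above. Let $\calR=A[\m t]$ be the Rees algebra, $\M=\m\calR+\calR_+$, and let $\lambda$ denote length. The letter $I$ always denotes an $\m$-primary ideal, and $\ord(I)=\max\{n\mid I\subset\m^n\}$.

\subsection{The gap}
For $J\supset I$, computing $\lambda(J/\m I)$ in two ways gives
\begin{equation}\label{gap}
\mu(I)-\mu(J)=\lambda(\m J/\m I)-\lambda(J/I).
\end{equation}
In particular, if $V\subset G_n$ is a subspace and $J_V$ is its preimage in $\m^n$, then
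\begin{equation}\label{gapV}
\mu(\m^{n+1})-\mu(J_V)=\dim_kG_1V-\dim_kV.
\end{equation}

\begin{defn}
For positive integers $a,b$, we say that $I$ satisfies $\mathrm E(a,b)$ if $a\,\lambda(\m J/\m I)\ge b\,\lambda(J/I)$ for all ideals $J\supset I$.
\end{defn}

By \eqref{gap}, the Rees property is $\mathrm E(1,1)$. If $I$ has SRP, then it satisfies $\mathrm E(s,s+1)$ for $s=\lambda(A/I)$. Conversely, $\mathrm E(a,b)$ with $a<b$ implies SRP.

\subsection{Ratliff--Rush closure}
Put $I^\circ=\bigcup_{j\ge0}(\m^jI:\m^j)$. This is a proper ideal because $d\ge1$. We have $\m^jI^\circ=\m^jI$ for $j\gg0$, so $(I^\circ)^\circ=I^\circ$. The determinant trick, applied modulo each minimal prime, shows that $I^\circ$ lies in the integral closure $\overline I$.

The Ratliff--Rush closure of $\m^\ell$ is $\widetilde{\m^\ell}=(\m^\ell)^\circ$. We recall two standard facts (see \cite{RR} and \cite[Remark 2.5]{PWY}). If $\depth A>0$, then $\widetilde{\m^\ell}=\m^\ell$ for $\ell\gg0$. This equality holds for all $\ell$ if and only if $\depth G>0$.

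\subsection{Extension of the residue field}
By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, there is a flat Noetherian local $A$-algebra $A'$ with maximal ideal $\m A'$ whose residue field is the algebraic closure $\bar k$. It is constructed by transfinite induction, adjoining at each step a root of a monic lift of an irreducible polynomial. Each of these lifts involves only finitely many earlier roots. Hence $A'$ is a directed union of local subrings $A_\alpha$ which are finite and free over $A$ and have maximal ideal $\m A_\alpha$. By the fibrewise criterion, $A'$ is flat over each $A_\alpha$.

Extension to $A'$ preserves lengths, numbers of generators and the operation $I\mapsto I^\circ$. In particular $\gamma(I)\ge\gamma(IA')$.

\begin{lemma}\label{Base}
The ideal $I$ satisfies $\mathrm E(a,b)$ if and only if $IA'$ does. Hence $I$ has SRP if and only if $IA'$ has SRP.
\end{lemma}

\begin{proof}
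The ``if'' part is clear. Assume $\mathrm E(a,b)$ for $I$. Every ideal containing $IA'$ is extended from an ideal $J\supset IA_\alpha$ of some $A_\alpha$. Choose an $A$-basis of $A_\alpha$, of cardinality $N$, and regard $J/IA_\alpha$ and $\m J/\m IA_\alpha$ as submodules of $(A/I)^N$ and $(A/\m I)^N$.

Let $J_i/I$ be the set of $i$-th coordinates of those elements of $J/IA_\alpha$ whose first $i-1$ coordinates vanish. The analogous submodule for $\m J/\m IA_\alpha$ contains $\m J_i/\m I$. Therefore
\[
a\,\lambda_A(\m J/\m IA_\alpha)\ge\sum_i a\,\lambda_A(\m J_i/\m I)\ge\sum_i b\,\lambda_A(J_i/I)=b\,\lambda_A(J/IA_\alpha).
\]
Dividing by $N$ gives the required inequality over $A_\alpha$, and hence over $A'$.
\end{proof}

\subsection{Graded modules}
We need three well-known lemmas.

\begin{lemma}[Hopf]\label{Hopf}
Let $k$ be algebraically closed, and let $U\times V\to W$ be a bilinear map of finite-dimensional vector spaces with $U,V\ne0$. If $uv\ne0$ for all $u\ne0$ and $v\ne0$, then $\dim W\ge\dim U+\dim V-1$.
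\end{lemma}

\begin{proof}
The projectivized kernel of $U\otimes V\to W$ misses the Segre variety, which has dimension $\dim U+\dim V-2$.
\end{proof}

\begin{lemma}\label{H1}
The module $H^1_\M(\calR/I\calR)$ has finite length if and only if $\calR/I\calR$ has no associated prime of dimension one.
\end{lemma}

\begin{proof}
Write $F=\calR/I\calR$ as a quotient of a polynomial ring $S$ in $m$ variables over an Artinian Gorenstein local ring. By local duality, $H^1_\M(F)$ is dual to $\operatorname{Ext}^{m-1}_S(F,S)$. This module vanishes at primes of dimension at least two, and its localization at a prime $P$ of dimension one is dual to $H^0_{PS_P}(F_P)$.
\end{proof}

\begin{lemma}\label{DimOne}
Let $M$ be a finitely generated graded $G$-module with $H^0_\M(M)=0$ and $\dim_kM_n=m$ for $n\gg0$. Then $\dim_kM_n$ is non-decreasing in $n$, and $\mu_G(M)\le m$.
\end{lemma}

\begin{proof}
After extending $k$, there is an $M$-regular linear form $y$, and $\dim_kM/yM=m$.
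\end{proof}

\section{Strong Rees property of Ratliff--Rush closures of powers}

In this section we answer Question \ref{Q}(1). Put
\[
I_n=(\m^nI)^\circ\quad(n\ge0),\qquad F=\calR/I\calR=\bigoplus_{n\ge0}\m^n/\m^nI .
\]
For $I=\m$ we get $I_{\ell-1}=\widetilde{\m^\ell}$ and $F=G$, which is the case stated in the Introduction. Let $\calP$ be the set of associated primes of $F$ other than $\M$. It is not empty. Its members are homogeneous and contain $\m\calR$, so we regard them as primes of $G$.

\begin{thm}\label{Main}
Let $I$ be any $\m$-primary ideal.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item $H^1_\M(F)$ has finite length;
\item $I_n$ has SRP for every $n\ge0$;
\item $I_n$ has SRP for infinitely many $n$.
\end{enumerate}
\item $\gamma(I_n)\ge\min_{P\in\calP}\dim G/P-1$ for every $n\ge0$.
\item If $k$ is algebraically closed, then $\gamma(I_0)\ge\gamma(I_1)\ge\cdots$, and
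\[
\gamma(I_n)=\min_{P\in\calP}\dim_k(G/P)_1-1\qquad\text{for }n\gg0 .
\]
\end{enumerate}
\end{thm}

The key step is to show that the gap is attained by adding a single socle element. The module $C$ below was used for $I=\m^\ell$ in \cite[Lemma 3.3]{PWY}.

\begin{prop}\label{Socle}
Assume that $I^\circ=I$. Let $J\supsetneq I$, and put $C=J\calR/I\calR$.
\begin{enumerate}
\item $\mu(I)-\mu(J)\ge\dim C-1\ge0$.
\item If $k$ is algebraically closed, there is $z\in J\setminus I$ with $\m z\subset I$ and $\mu(I+(z))\ge\mu(J)$. Consequently
\begin{equation}\label{formula}
\gamma(I)=\min\big\{\lambda\big((\m z+\m I)/\m I\big)\;\big|\;z\in(I:\m)\setminus I\big\}-1 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Extension to $A'$ preserves the Hilbert function of $C$, so we may assume that $k$ is algebraically closed. Write $g(J)=\mu(I)-\mu(J)$. By \eqref{gap}, $g(J)=\lambda(C_1)-\lambda(C_0)$. We prove both assertions by induction on $\lambda(J/I)$.

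Since $J\not\subset I^\circ$, every $C_n=\m^nJ/\m^nI$ is nonzero, so $\dim C\ge1$. Choose a homogeneous prime $P$ in the support of $C$ with $\dim\calR/P=\dim C$. A power of $\m$ kills $C$, so $D=\calR/P$ is a standard graded domain over $k$. Put $r=\dim_kD_1$. Then $r\ge\dim C\ge1$.

Let $C''$ be the quotient of $C/PC$ by its $D$-torsion, and let $C'$ be the kernel of $C\to C''$. By Nakayama's lemma at $P$, we have $C''\ne0$. As $C''$ is generated in degree zero, $C''_0\ne0$. Lemma \ref{Hopf}, applied to $D_1\times C''_0\to C''_1$, gives $\lambda(C''_1)-\lambda(C''_0)\ge r-1$. Thus
\begin{equation}\label{key}
g(J)\ge\lambda(C'_1)-\lambda(C'_0)+r-1 .
\end{equation}

Suppose that $C'_0\neq0$, and write $C'_0=J'/I$. Then $I\subsetneq J'\subsetneq J$ and $\m J'/\m I\subset C'_1$. So \eqref{key} gives $g(J)\ge g(J')+r-1$. By induction $g(J')\ge0$, which proves (1). Also $g(J)\ge g(J')$, so the element $z$ found for $J'$ works for $J$.

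Suppose that $C'_0=0$. Then (1) is immediate from \eqref{key}, and $J/I\cong C''_0$ is killed by $\m$. Take any $z\in J\setminus I$. The image of $(\m z+\m I)/\m I$ in $C''_1$ is $D_1z$, which has dimension $r$, and the kernel lies in $C'_1$. Hence
\[
g(I+(z))=\lambda\big((\m z+\m I)/\m I\big)-1\le\lambda(C'_1)+r-1\le g(J).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
We begin with (3), so let $k$ be algebraically closed. Put $\epsilon=\min_{P\in\calP}\dim_k(G/P)_1$. Formula \eqref{formula} applies to each $I_n$.

\smallskip\noindent
{\it Claim 1.} $\gamma(I_n)\ge\epsilon-1$ for every $n\ge0$.

Let $z\in(I_n:\m)\setminus I_n$. Choose $j_0$ with $\m^jI_n=\m^{j+n}I$ for all $j\ge j_0$. For $j>j_0$ we have $z\m^j\subset\m^{j-1}I_n\subset\m^{j+n}$. Hence
\[
N=\bigoplus_{j>j_0}(z\m^j+\m^{j+n}I)/\m^{j+n}I
\]
is a graded submodule of $F(n)$. All its displayed components are nonzero, because $z\notin I_n$. So $N$ has an associated prime $P\in\calP$.

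If $y\in\m I_n:z$, then $y\in\m$ and $yz\m^j\subset\m^{j+1+n}I$ for $j>j_0$. Thus $yt$ kills $N$ and belongs to $P$. Therefore $(\m z+\m I_n)/\m I_n\cong\m/(\m I_n:z)$ maps onto $(G/P)_1$, and \eqref{formula} gives the claim.

\smallskip\noindent
{\it Claim 2.} $\gamma(I_n)\le\epsilon-1$ for $n\gg0$.

Take $P\in\calP$ with $\dim_k(G/P)_1=\epsilon$, and an embedding $(G/P)(-a)\subset F$. For $n\ge a$ there is $z\in\m^n$ whose class in $F_n$ has annihilator $P$. Then $\m z\subset I_n$, and $z\notin I_n$ since no power of $\calR_+$ lies in $P$. The module $(\m z+\m I_n)/\m I_n$ is a quotient of $(\m z+\m^{n+1}I)/\m^{n+1}I\cong(G/P)_1$. The claim follows from \eqref{formula}.

\smallskip\noindent
{\it Claim 3.} $\gamma(I_{n+1})\le\gamma(I_n)$ (compare \cite[Lemma 3.14]{PWY}).

Let $z\in(I_n:\m)\setminus I_n$. Since $I_{n+1}:\m=I_n$, there is $x\in\m$ with $xz\notin I_{n+1}$, and we have $\m xz\subset xI_n\subset I_{n+1}$. Multiplication by $x$ maps $(\m z+\m I_n)/\m I_n$ onto $(\m xz+\m I_{n+1})/\m I_{n+1}$. Again \eqref{formula} gives the claim, and (3) is proved.

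\smallskip
Now let $k$ be arbitrary, and put $\delta=\min_{P\in\calP}\dim G/P$. By flatness, the associated primes of $F\otimes_AA'$ are those of the rings $(G/P)\otimes_k\bar k$, where $P$ runs over the associated primes of $F$. Each such ring is free and integral over the domain $G/P$, so all its associated primes have dimension $\dim G/P$. Thus $\delta$ does not change on passing to $A'$. By Lemma \ref{H1}, condition (a) means $\delta\ge2$. In view of Lemma \ref{Base} and the inequality $\gamma(I_n)\ge\gamma(I_nA')$, we may again assume that $k$ is algebraically closed.

Since $\epsilon\ge\delta$, Claim 1 gives (2), and with it (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial. If (a) fails, some $G/P$ with $P\in\calP$ is a one-dimensional standard graded domain over $k$, hence a polynomial ring in one variable. Then $\epsilon=1$, so $\gamma(I_n)=0$ for $n\gg0$ and (c) fails.
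\end{proof}

For the powers of $\m$ themselves we obtain the following. Part (3) determines the threshold whose existence was shown in \cite[Proposition 3.13]{PWY}.

\begin{cor}\label{Powers}
\begin{enumerate}
\item Every power of $\m$ has SRP if and only if every associated prime of $G$ has dimension at least two.
\item The ideal $\m^\ell$ has SRP for all $\ell\gg0$ if and only if it has SRP for infinitely many $\ell$, if and only if $\depth A>0$ and $H^1_\M(G)$ has finite length.
\item If $\depth G>0$ and $k$ is algebraically closed, then for every $\ell\ge1$,
\[
\gamma(\m^\ell)=\min\{\dim_kG_1z\mid0\ne z\in G_{\ell-1}\}-1 .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $G$ has a nonzero socle element of degree $n$, then $\gamma(\m^{n+1})<0$ by \eqref{gapV}, as observed in \cite[Proposition 3.9]{PWY}. So we may assume $\depth G>0$. Then $\widetilde{\m^\ell}=\m^\ell$ for all $\ell$, and Theorem \ref{Main} and Lemma \ref{H1} apply.

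(2) If $\m z=0$ and $z\ne0$, then $\mu(\m^\ell+(z))>\mu(\m^\ell)$ for $\ell\gg0$. If $\depth A>0$, then $\widetilde{\m^\ell}=\m^\ell$ for $\ell\gg0$, and Theorem \ref{Main} applies.

(3) This is \eqref{formula}, since $\m^\ell:\m=\m^{\ell-1}$.
\end{proof}

In \cite[Corollary 3.7]{PWY}, SRP is proved for $\m^\ell$ when $\depth A\ge2$ and \emph{all} powers of $\m$ are integrally closed. In a formally equidimensional ring no hypothesis on the other powers is needed.

\begin{cor}\label{Integral}
If $A$ is formally equidimensional, then $\gamma(\overline{\m^\ell})\ge d-1$ for every $\ell\ge1$. In particular $\overline{\m^\ell}$ has SRP if $d\ge2$.
\end{cor}

\begin{proof}
Let $I=\overline{\m^\ell}$, so that $I^\circ=I$. Let $J\supsetneq I$ and $z\in J\setminus I$. There is a minimal prime $\mathfrak p$ such that the image of $z$ in $B=A/\mathfrak p$ is not integral over $\m^\ell B$. The ring $S=B[\m t,t^{-1}]$ is a universally catenary domain, and $K=\overline{t^{-\ell}S}$ satisfies $K\cap B=\overline{\m^\ell B}$.

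By a theorem of Ratliff \cite[Theorem 5.4.1]{SH}, all associated primes of $K$ have height one. So $K:z$ lies in a height one prime $Q$ containing $t^{-1}$, and $\dim S/Q=d$ by catenarity. Since $IS\subset K$, the annihilator of the class of $z$ in $C=J\calR/I\calR$ lies in the kernel of the surjection $\calR\to S/Q$. Thus $\dim C\ge d$, and we apply Proposition \ref{Socle}(1).
\end{proof}

\begin{exam}
Let $k$ be algebraically closed. If $G$ is a domain, Corollary \ref{Powers}(3) gives $\gamma(\m^\ell)=\mu(\m)-1$ for all $\ell$. For regular rings this is $d-1$, so Theorem \ref{Main}(2) and Corollary \ref{Integral} are sharp for every $\ell$. For $A=k[[u^4,u^3v,uv^3,v^4]]$ we get $\gamma(\m^\ell)=3$. This ring has depth one, so \cite[Theorem 3.2]{PWY} does not apply to it.
\end{exam}

\begin{exam}\label{Wedge}
Let $V_0=k^n$ have basis $e_1,\dots,e_n$. Make $N=V_0\oplus\bigwedge^2V_0$ a module over $S=k[[x_1,\dots,x_n]]$ by letting $x_i$ act as $v\mapsto e_i\wedge v$ on $V_0$ and as zero on $\bigwedge^2V_0$. Let $A=S\ltimes N$ be the idealization. Then $\widetilde{\m^2}=\m^2+N\ne\m^2$. Every $x\in\m$ kills a nonzero element of $V_0$, so $\m^2$ is not $\m$-full.

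Let $V\subset G_1$ be a subspace. Put $j=\dim(V\cap V_0)$ and $i=\dim V-j$. Then
\[
\dim_kG_1V\ge\left[\binom n2-\binom{n-j}2\right]+\left[\binom{n+1}2-\binom{n+1-i}2\right].
\]
If $n\ge4$ and $V\ne0$, the right side exceeds $i+j$. So $\m^2$ has SRP by \eqref{gapV}.

If $n=3$, then $\dim_kG_1z\ge2$ for all $0\ne z\in G_1$, but $\mu(\m^2+N)=\mu(\m^2)$. Hence the hypothesis $I^\circ=I$ cannot be removed from Proposition \ref{Socle}(2).
\end{exam}

\section{Fullness with respect to a matrix}

We now answer Question \ref{Q}(2). A $p\times q$ matrix $\Phi$ with entries in $\m$ induces a map $(A/I)^q\to(A/\m I)^p$. We call $I$ \emph{$\Phi$-full} if this map is injective. For $p=q=1$ this is the condition defining $\m$-fullness.

\begin{thm}\label{Matrix}
Let $a,b$ be positive integers. An $\m$-primary ideal $I$ satisfies $\mathrm E(a,b)$ if and only if it is $\Phi$-full for some $na\times nb$ matrix $\Phi$, where $n\ge1$. In particular:
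\begin{enumerate}
\item $I$ has the Rees property if and only if it is $\Phi$-full for some square matrix $\Phi$;
\item $I$ has SRP if and only if it is $\Phi$-full for some $n\times(n+1)$ matrix $\Phi$.
\end{enumerate}
\end{thm}

For vector spaces, the linear algebra behind this theorem is known from the theory of noncommutative rank and of semistable quiver representations; see \cite{CB,DW,FR}. The dimension count below is modelled on Crawley-Boevey's \cite{CB}. We carry it out for modules of finite length, because $A$ need not contain a field.

Let $R$ be an Artinian local ring with algebraically closed residue field $k$. We use Greenberg's device \cite{Gr} of viewing an $R$-module $M$ of finite length as an affine space over $k$. By Cohen's theorem, $R$ is an algebra over $k$ or over the ring $W(k)$ of Witt vectors, with the same residue field. So $M$ is a vector space or a direct sum of truncated Witt rings $W_j(k)$. Fixing such a decomposition identifies $M$ with $k^{\lambda(M)}$.

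In these coordinates, addition and all linear and bilinear maps are morphisms. Indeed, a bilinear map $W_i(k)\times W_j(k)\to W_l(k)$ has the form $(x,y)\mapsto c\tilde x\tilde y$, where the tilde means truncation or extension by zeros to length $l$; linear maps are similar. A submodule $V\subset M$ is both a kernel and the bijective image of $k^{\lambda(V)}$. Hence it is closed, of dimension $\lambda(V)$.

\begin{lemma}\label{Count}
Let $B\times U\to W$ be a bilinear map of $R$-modules of finite length. For a submodule $V\subset U$, let $BV\subset W$ be the submodule generated by the products. Assume that $a\,\lambda(BV)\ge b\,\lambda(V)$ for all $V$. Then for all $n\gg0$, the matrices $\Phi\in M=B^{na\times nb}$ for which $\Phi\colon U^{nb}\to W^{na}$ is not injective lie in a proper closed subset of $M$.
\end{lemma}

\begin{proof}
We use induction on $s=\lambda(U)$, the case $s=0$ being trivial. Suppose that $a\,\lambda(BV)=b\,\lambda(V)$ for some $V$ with $0\ne V\ne U$. Then the pairs $(V,BV)$ and $(U/V,W/BV)$ satisfy the hypothesis. A matrix which is injective for both pairs is injective for $(U,W)$. Since $M$ is irreducible, we are done by induction.

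So we may assume that $a\,\lambda(BV)\ge b\,\lambda(V)+1$ whenever $0\ne V\ne U$. Put $m=\dim M$. For a tuple $u$ of elements of $U$, let $\langle u\rangle$ be the submodule they generate. If $u\in U^{nb}$, the linear map $M\to W^{na}$, $\Phi\mapsto\Phi u$, has image $(B\langle u\rangle)^{na}$. Hence
\begin{equation}\label{fibre}
\dim\{\Phi\in M\mid\Phi u=0\}=m-na\,\lambda(B\langle u\rangle).
\end{equation}
Consider the sets
\begin{align*}
Z_0&=\{(u,\Phi)\in U^{nb}\times M\mid\langle u\rangle=U,\ \Phi u=0\},\\
Z_1&=\{(v,u,\Phi)\in U^s\times U^{nb}\times M\mid0\ne\langle u\rangle=\langle v\rangle\ne U,\ \Phi u=0\}.
\end{align*}
An inclusion $\langle u\rangle\subset\langle v\rangle$ means that $u=\Psi v$ for some matrix $\Psi$ over $R$. So both sets are constructible, by Chevalley's theorem. Every submodule of $U$ is generated by $s$ elements, so every non-injective $\Phi$ lies in the image of $Z_0$ or of $Z_1$.

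By \eqref{fibre}, $\dim Z_0\le nb\,\lambda(U)+m-na\,\lambda(BU)\le m$. The nonempty fibres of $Z_0\to M$ are infinite, since $u$ can be multiplied by any unit of $R$. So the image of $Z_0$ has dimension less than $m$.

By \eqref{fibre} again, a nonempty fibre of $Z_1\to U^s$ over $v$ has dimension at most $nb\,\lambda(V)+m-na\,\lambda(BV)\le m-n$, where $V=\langle v\rangle$. Hence $\dim Z_1\le s^2+m-n$, which is less than $m$ when $n>s^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Matrix}}]
If $I$ is $\Phi$-full, then $\Phi$ embeds $(J/I)^{nb}$ in $(\m J/\m I)^{na}$ for every $J\supset I$. This gives $\mathrm E(a,b)$.

Conversely, assume $\mathrm E(a,b)$. By Lemma \ref{Base} it also holds for $IA'$. Apply Lemma \ref{Count} with
\[
R=W=A'/\m IA',\qquad B=\m R,\qquad U=A'/IA'.
\]
We obtain an $na\times nb$ matrix $\Phi$ with entries in $\m A'$ such that $IA'$ is $\Phi$-full. Its entries lie in some $\m A_\alpha$, and $IA_\alpha$ is $\Phi$-full by faithful flatness. In an $A$-basis of $A_\alpha$, of cardinality $N$, the map $\Phi$ is given by an $Nna\times Nnb$ matrix with entries in $\m$. The ideal $I$ is full for this matrix.

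Assertion (1) is the case $a=b=1$. For (2), recall that SRP is equivalent to $\mathrm E(a,b)$ for some $a<b$, and note that deleting columns preserves injectivity.
\end{proof}

\section{When do only the powers of $\m$ have SRP?}

Throughout this section $d\ge2$. We first answer Question \ref{Q}(3) in terms of $G$.

\begin{thm}\label{Class}
The following conditions are equivalent:
\begin{enumerate}
\item Every ideal with SRP is a power of $\m$.
\item The ideals with SRP are exactly the ideals $\m^n$ with $n\ge1$.
\item $G\cong k\oplus\Gamma_+$ as graded $k$-algebras, where $\Gamma$ is a Cohen--Macaulay standard graded domain over a finite extension field $K$ of $k$, and there is $r\ge1$ with $\dim_K\Gamma_n=rn+1$ for all $n\ge0$.
\end{enumerate}
In particular, these conditions imply $d=2$.
\end{thm}

\begin{proof}
Put $H(n)=\mu(\m^n)$. The implication (2)$\Rightarrow$(1) is trivial.

\smallskip\noindent
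(3)$\Rightarrow$(2): Since $G$ is a two-dimensional domain, every power of $\m$ has SRP by Corollary \ref{Powers}(1). Put $c=[K:k]$. Let $I$ have order $n$, and let $I^*\subset G$ be its ideal of initial forms, so that $\mu(I)\le\mu_G(I^*)$. Take $0\ne f\in I^*_n$ and put $N=I^*\cap f\Gamma$.

We have $fG\subset N\subset f\Gamma$, and $f\Gamma/fG$ has length $c-1$. So $\mu_G(N)\le c$. The module $I^*/N$ embeds in $\Gamma/f\Gamma$, which is a one-dimensional Cohen--Macaulay $G$-module whose components of large degree have $k$-dimension $crn$. So $\mu_G(I^*/N)\le crn$ by Lemma \ref{DimOne}. Hence $\mu(I)\le c(rn+1)=\mu(\m^n)$. If $I$ has SRP, this forces $I=\m^n$.

\smallskip\noindent
(1)$\Rightarrow$(3): Given $I$, choose $J$ maximal among the ideals with $J\supset I$ and $\mu(J)\ge\mu(I)$, as in \cite[Lemma 2.8]{PWY}. Since $\mu(I)\ge2$, the ideal $J$ is proper, and it has SRP by maximality. So $J$ is a power of $\m$, and
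\begin{equation}\label{bound}
\mu(I)\le\max\{H(j)\mid1\le j\le\ord(I)\}.
\end{equation}
Call $n\ge1$ \emph{good} if $H(j)\le H(n)$ for all $j\le n$. As $d\ge2$, all large $n$ are good. If $n$ is good, then \eqref{gapV} and \eqref{bound} give
\begin{equation}\label{expand}
\dim_kG_1V-\dim_kV\ge H(n+1)-H(n)\quad\text{for all subspaces }0\ne V\subset G_n .
\end{equation}

\smallskip\noindent
{\it Claim 1.} $d=2$.

Take $f\in\m\setminus\m^2$. By \eqref{bound}, $\mu\big(\m^j(A/fA)\big)\le\mu((f)+\m^j)\le H(1)$ for all $j\ge1$. So $\dim A/fA\le1$, which proves the claim.

Thus $H(n+1)-H(n)=e$ for $n\gg0$, where $e$ is the multiplicity of $A$.

\smallskip\noindent
{\it Claim 2.} $G$ is a domain.

Let $P\ne G_+$ be an associated prime of $G$, and fix an embedding $(G/P)(-a)\subset G$. Apply \eqref{expand} to $V=(G/P)_{n-a}$ with $n\gg0$. The left side is $0$ if $\dim G/P=1$, and it is the multiplicity $e(G/P)$ if $\dim G/P=2$. Hence $\dim G/P=2$ and $e(G/P)\ge e$. By the associativity formula, $P$ is the only associated prime other than $G_+$, and $G_P$ is a field.

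By Theorem \ref{Main}, every $\widetilde{\m^\ell}$ now has SRP. So $\widetilde{\m^\ell}=\m^j$ for some $j$, by (1). Multiplying by a large power of $\m$ shows that $j=\ell$. Therefore $\depth G>0$, so $G$ embeds in the field $G_P$. This proves the claim.

In particular $H$ is non-decreasing, and \eqref{expand} holds for every $n\ge1$.

\smallskip
Let $E$ be the integral curve $\Proj G$, and put $\Gamma=\bigoplus_{n\ge0}H^0(E,\calO_E(n))$. This is a graded domain containing $G$, with $\Gamma_n=G_n$ for $n\gg0$. It is a Cohen--Macaulay $G$-module, since $\calO_E(n)$ has no nonzero sections for $n<0$. The ring $K=\Gamma_0$ is a finite field extension of $k$. Put $c=[K:k]$.

\smallskip\noindent
{\it Claim 3.} $\dim_k\Gamma_n=en+c$ for every $n\ge0$.

Take $n\gg0$ and $0\ne z\in G_n$. Then $V=Kz$ lies in $G_n$, and $G_1V\subset\Gamma_1z$. So \eqref{expand} gives $\dim_k\Gamma_1-\dim_k\Gamma_0\ge e$. On the other hand, apply Lemma \ref{DimOne} to $\Gamma/x\Gamma$, where $0\ne x\in G_1$. It shows that the differences $\dim_k\Gamma_n-\dim_k\Gamma_{n-1}$ are non-decreasing, and they are eventually $e$. So they equal $e$ for all $n\ge1$.

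\smallskip\noindent
{\it Claim 4.} $G_n=\Gamma_n$ for every $n\ge1$.

Otherwise let $n\ge1$ be maximal with $h=\dim_k\Gamma_n/G_n>0$. Then $H(n+1)-H(n)=e+h$. For $0\ne z\in\Gamma_n$ put $V_z=G_n\cap Kz$. Since $\dim_kG_1V_z\le\dim_k\Gamma_1=e+c$, inequality \eqref{expand} shows that
\begin{equation}\label{Vz}
V_z=0\quad\text{or}\quad\dim_kV_z\le c-h .
\end{equation}
Taking $z\in G_n$, we see that $c>h$.

Let $\varphi$ be a nonzero $k$-linear form on $\Gamma_n$ which vanishes on $G_n$. The requirement $\varphi(Kz)=0$ consists of $c$ linear conditions on $z\in\Gamma_n$, and $\dim_k\Gamma_n>c$. So some $z\ne0$ satisfies it. For this $z$ we have $G_n+Kz\ne\Gamma_n$, whence $\dim_kV_z\ge c-h+1>0$. This contradicts \eqref{Vz}.

\smallskip
By Claim 4, $G=k\oplus\Gamma_+$ and $\Gamma$ is standard graded over $K$. By Claim 3, condition (3) holds with $r=\dim_K\Gamma_1-1=e/c$.
\end{proof}

When $k$ is algebraically closed, we can describe the completion of $A$ as well. For elements $T_0,\dots,T_r$ of a ring, let $\Delta(T)$ be the ideal of $2\times2$ minors of
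\[
\begin{pmatrix}T_0&T_1&\cdots&T_{r-1}\\T_1&T_2&\cdots&T_r\end{pmatrix}.
\]
Thus $k[T_0,\dots,T_r]/\Delta(T)\cong k[X^r,X^{r-1}Y,\dots,Y^r]$.

\begin{thm}\label{Structure}
If $k$ is algebraically closed, the following conditions are equivalent:
\begin{enumerate}
\item Every ideal with SRP is a power of $\m$.
\item $G\cong k[T_0,\dots,T_r]/\Delta(T)$ for some $r\ge1$.
\item $\widehat A\cong S/\Delta(T)$ for some $r\ge1$ and some complete regular local ring $S$ with regular system of parameters $T_0,\dots,T_r$.
\end{enumerate}
If $A$ contains a field, one can take $S=k[[T_0,\dots,T_r]]$ in $(3)$.
\end{thm}

\begin{proof}
(1)$\Leftrightarrow$(2): In Theorem \ref{Class} we must have $K=k$. Its condition (3) then says that $G$ is the coordinate ring of a nondegenerate integral curve of degree $r$ in $\mathbb P^r$. Such a curve is a rational normal curve \cite[Proposition 18.9]{Ha}.

(3)$\Rightarrow$(2): The ring $G$ is a quotient of the two-dimensional domain $k[T]/\Delta(T)$, and $\dim G\ge2$.

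(2)$\Rightarrow$(3): We use the classical method of lifting line bundles from the exceptional curve; compare \cite{Li}. We may assume that $A$ is complete. It is a domain because $G$ is. Let $\calX=\Proj\calR$. The closed fibre $E=\Proj G\cong\mathbb P^1$ is a Cartier divisor with ideal sheaf $\calO_\calX(1)$, and $\calO_E(1)$ has degree $r$.

\smallskip\noindent
{\it Claim 1.} If $N$ is a line bundle on $\calX$ with $\deg N|_E\ge0$, then $H^0(\calX,N)\to H^0(E,N|_E)$ is onto. Moreover $H^0(\calX,\calO_\calX(n))=\m^n$ for all $n\ge0$.

Consider the sequences $0\to N(j+1)\to N(j)\to N(j)|_E\to0$. We have $H^1(\calX,N(j))=0$ for $j\gg0$, and $H^1(E,N(j)|_E)=0$ for $j\ge0$. Descending induction gives $H^1(\calX,N(1))=0$, which proves the first assertion. The second assertion holds for $n\gg0$. It follows for all $n\ge0$ by descending induction, since $\m^n$ maps onto $G_n=H^0(E,\calO_E(n))$.

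\smallskip\noindent
{\it Claim 2.} There is a line bundle $L$ on $\calX$ with $\deg L|_E=1$ and $L^{\otimes r}\cong\calO_\calX(1)$.

Take a closed point $\xi\in E$. The ring $\calO_{\calX,\xi}$ is regular of dimension two. Let $g\in\calO_{\calX,\xi}$ lift a uniformizer of $\calO_{E,\xi}$, and let $D\subset\calX$ be the integral closed subscheme corresponding to the prime ideal $(g)$. It is proper over $A$ with finite closed fibre, hence finite over $A$. As $A$ is complete and $D$ is integral, $D$ is a local scheme. So $D=\Spec\calO_{\calX,\xi}/(g)$ is a Cartier divisor which meets $E$ only at $\xi$, transversally.

Put $L=\calO_\calX(D)$. The bundle $L^{\otimes(-r)}(1)$ is trivial on $E$. By Claim 1 it has a section without zeros on $E$. By properness this section has no zeros on $\calX$, and the claim follows.

\smallskip
Lift a basis of $H^0(E,L|_E)$ to sections $\sigma,\tau$ of $L$, and put
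\[
y_i=\sigma^{r-i}\tau^i\in H^0(\calX,\calO_\calX(1))=\m\qquad(0\le i\le r).
\]
The images of these elements form a basis of $G_1$, so they generate $\m$. They also satisfy $\Delta(y)=0$.

If $A$ contains a field, put $S=k[[T]]$. Otherwise $k$ has characteristic $p>0$, and the surjection $W(k)[[T]]\to A$, $T_i\mapsto y_i$, kills an element $p-h$ with $h\in(T_0,\dots,T_r)$; put $S=W(k)[[T]]/(p-h)$. In both cases $S$ is regular with regular system of parameters $T_0,\dots,T_r$, and $S/\Delta(T)$ maps onto $A$. We get graded surjections
\[
k[T]/\Delta(T)\longrightarrow\operatorname{gr}\big(S/\Delta(T)\big)\longrightarrow G .
\]
The outer rings have the same Hilbert function, so both maps are bijective. Hence $S/\Delta(T)\cong A$.
\end{proof}

Since $k[[T]]/\Delta(T)\cong k[[X^r,X^{r-1}Y,\dots,Y^r]]$, we obtain \cite[Conjecture 6.2]{PWY} and its converse in the following form.

\begin{cor}\label{Conj}
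Suppose that $d\ge2$, that $k$ is algebraically closed, and that $A$ contains a field. Then every ideal with SRP is a power of $\m$ if and only if $\widehat A\cong k[[X^r,X^{r-1}Y,\dots,Y^r]]$ for some $r\ge1$.
\end{cor}

\begin{exam}\label{Counter}
Each of the following complete local rings satisfies condition (3) of Theorem \ref{Class}, so its ideals with SRP are exactly the powers of $\m$. None of them is regular or of the form $k[[X^r,X^{r-1}Y,\dots,Y^r]]$.
\begin{enumerate}
\item $A=W(\overline{\mathbb F}_p)[[x,y]]/(xy-p^2)$, with $K=k$ and $r=2$. Its residue field is algebraically closed, but it contains no field.
\item $A=\mathbb R[[x,y,z]]/(x^2+y^2+z^2)$, with $K=\mathbb R$ and $r=2$. Here $\Proj G$ has no rational point.
\item $A=\mathbb R+(x,y)\mathbb C[[x,y]]$, with $K=\mathbb C$ and $r=1$. This ring is not Cohen--Macaulay.
\end{enumerate}
\end{exam}

\end{document}
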